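\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cCe}{{{\mathcal C}e}}
\newcommand{\cBCe}{{{\mathcal B}{\mathcal C}e}}
\newcommand{\rs}{{\mathsf s}}
\newcommand{\rn}{{\mathsf n}}
\newcommand{\rc}{{\mathsf c}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\GL}{\operatorname{GL}}
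\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title[The Grodal--Smith comparison theorem]
      {A short proof of the Grodal--Smith comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20J06; Secondary: 55R35, 55P91}
\keywords{homology decomposition, subgroup complex}

\begin{abstract}
Nine standard collections of $p$-subgroups of a finite group give $27$
spaces, which govern the subgroup, normalizer, and centralizer formulas
for its cohomology. Grodal and Smith determined which of these spaces
are always equivalent, either as spaces, or equivariantly for a Sylow
subgroup, or equivariantly for the whole group. We give a short
elementary proof of their theorem, including its optimality, that is the
same for all primes. Two solvable groups supply all but one of the
necessary counterexamples, and no classification of radical subgroups
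is used.
\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

The theory of homology decompositions seeks to recover the cohomology of
a finite group $G$ from a \emph{collection} $\cC$, that is, a poset of
subgroups closed under conjugation. One may use the members of $\cC$,
their normalizers, or their centralizers, and Dwyer \cite{Dwy97,Dwy98}
showed that each choice is governed by the Bredon cohomology of a
$G$-space. A $G$-homotopy equivalence between two such spaces therefore
turns one formula into another. For mod $p$ cohomology, a $G$-map that
is an $S$-homotopy equivalence for a Sylow $p$-subgroup $S$ is enough.
Grodal and Smith \cite[Thm.~1.1]{GS06} found all the equivalences that
hold in general for nine standard collections.

The purpose of this note is to give a simpler proof of their theorem.
The main saving is in showing that no further equivalences hold. For
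each prime, \cite{GS06} uses eight groups for this. The hardest,
$\Z/q\rtimes\GL_p(\F_q)$, requires an auxiliary prime in an arithmetic
progression, special choices for $p=2,3$, and the classification of the
radical subgroups of general linear groups \cite{AF90,An92}. We use
three groups, and check them directly from the definitions. In
constructing the equivalences we pass to fixed points at the outset,
so that a single non-equivariant lemma on finite posets replaces the
equivariant pushout arguments of \cite[\S2]{GS06}.

\medskip

We first describe the spaces. The category $E\bO_\cC$ has as objects the
pointed orbits $(G/P,x)$ with $P\in\cC$, and as morphisms the pointed
$G$-maps; $G$ acts by moving $x$. The category $E\bA_\cC$ has as objects
the monomorphisms $i\colon P\to G$ with $P,i(P)\in\cC$, a morphism
$i\to i'$ being a homomorphism $\psi$ with $i=i'\psi$; here $G$ acts by
conjugation on the target. We abbreviate the nerves for the subgroup,
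normalizer, and centralizer formulas to
$$ \rs\cC=|E\bO_\cC|,\qquad \rn\cC=|\cC|,\qquad \rc\cC=|E\bA_\cC|. $$
The functors $(G/P,x)\mapsto G_x$ and $i\mapsto i(P)$ give comparison
$G$-maps $\rs\cC\to\rn\cC\leftarrow\rc\cC$, natural in $\cC$. These are
the vertical lines in the table below, and the horizontal lines are
induced by inclusions. The nine collections are defined after the
statement.

\begin{thm}[Grodal--Smith]\label{main}
Let $p$ be any prime. For every finite group $G$ with Sylow $p$-subgroup
$S$, the dotted, dashed, and solid lines in the table
$$\xymatrix@-8pt{
\rs\calD \ar@{..}[d] & \rs\cBCe \ar@{--}[d]\ar@{-}[r]
 & \rs\cCe \ar@{--}[d] & \rs\cB \ar@{--}[d]\ar@{-}[r]
 & \rs\cI \ar@{--}[d]\ar@{-}[r] & \rs\cS \ar@{--}[d]\ar@{..}[r]
 & \rs\cA \ar@{..}[d]\ar@{-}[r] & \rs\cZ \ar@{..}[d]
 & \rs\cE \ar@{..}[d] \\
\rn\calD \ar@{..}[d] & \rn\cBCe \ar@{..}[d]\ar@{-}[r]
 & \rn\cCe \ar@{..}[d] & \rn\cB \ar@{..}[d]\ar@{-}[r]
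 & \rn\cI \ar@{..}[d]\ar@{-}[r] & \rn\cS \ar@{--}[d]\ar@{-}[r]
 & \rn\cA \ar@{--}[d]\ar@{-}[r] & \rn\cZ \ar@{--}[d]
 & \rn\cE \ar@{--}[d] \\
\rc\calD & \rc\cBCe \ar@{..}[r] & \rc\cCe & \rc\cB \ar@{..}[r]
 & \rc\cI \ar@{..}[r] & \rc\cS \ar@{-}[r] & \rc\cA \ar@{-}[r]
 & \rc\cZ & \rc\cE }$$
are, respectively, homotopy equivalences, $S$-homotopy equivalences, and
$G$-homotopy equivalences.

Conversely, suppose that two nodes are not joined by any path
(respectively, by a path of dashed and solid lines; by a path of solid
lines). Then for some finite group $G$ the two spaces are not homotopy
equivalent (respectively, not $S$-homotopy equivalent; not $G$-homotopy
equivalent).
\end{thm}

\noindent
Remarks \ref{history} and \ref{examples} record where the ingredients
of the proof come from.

\medskip

\emph{The nine collections:}
We assume that $p$ divides $|G|$, since otherwise all the spaces are
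empty. Write $\cS$ for the poset of nontrivial $p$-subgroups of $G$.
A member $P$ of $\cS$ belongs to
\begin{itemize}
\item $\cI$ if it is an intersection of Sylow $p$-subgroups;
\item $\cB$ if it is \emph{radical}, i.e., $P=O_p(N_G(P))$;
\item $\cCe$ if it is \emph{centric}, i.e., $Z(P)$ is a Sylow
      $p$-subgroup of $C_G(P)$;
\item $\cBCe$ if it is both radical and centric;
\item $\calD$ if it is centric and $O_p(N_G(P)/PC_G(P))=1$;
\item $\cA$ if it is elementary abelian;
\item $\cZ$ if $P=\Omega_1O_pZ(C_G(P))$.
\end{itemize}
Here $\Omega_1$ of an abelian $p$-group is its largest elementary
abelian subgroup. Lastly, Benson's collection $\cE\subseteq\cA$
\cite[\S3]{Ben94} is generated from $\Omega_1Z(S)$ by conjugating,
passing to nontrivial subgroups, and multiplying members that centralize
each other. (Closure under subgroups is not spelled out in the
definition in \cite{GS06}, but is used in the proof there. It is
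automatic in the description of $\cE$ by elements in \cite[\S3]{MO06}.)

\section{Two recollections and three lemmas}

Topological terms applied to a poset refer to its nerve, and notation
such as $\cX_{>x}$ or $\cC_{\leq H}$ has its usual meaning.

\begin{rec}\label{fixed}
For a finite group $K$, a $K$-map of $K$-CW complexes is a $K$-homotopy
equivalence exactly when it is a homotopy equivalence on $H$-fixed
points for each $H\leq K$ (see \cite[6.4.2]{Ben98}). For our spaces, the
comparison maps give, naturally in $\cC$,
\begin{equation*}
(\rs\cC)^H\simeq|\cC_{\geq H}|,\qquad (\rn\cC)^H=|\cC^H|,\qquad
(\rc\cC)^H\simeq|\cC_{\leq C_G(H)}|, \tag{$\dagger$}
\end{equation*}
where $\cC^H$ consists of the members normalized by $H$. Indeed, both
comparison functors are fully faithful and surjective on objects, and an
object lying over $P$ has stabilizer $P$ in $E\bO_\cC$, and $C_G(P)$ in
$E\bA_\cC$. So the functors restrict to equivalences from the $H$-fixed
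subcategories to the posets shown.
\end{rec}

\begin{rec}\label{order}
Poset maps $f\leq g$ are homotopic \cite[1.3]{Qui78}. Thus a poset is
contractible if a zig-zag of such inequalities joins its identity map to
a constant map. Also, if a poset map $f\colon\cX\to\cX$ satisfies
$f\geq\Id$ or $f\leq\Id$ and takes values in a subposet $\cY$, then it
is a homotopy inverse to the inclusion $\cY\subseteq\cX$.
\end{rec}

\begin{lemma}\label{delete}
Let $\cY$ be a subposet of a finite poset $\cX$. Suppose that $\cX_{>x}$
is contractible for every $x\in\cX\setminus\cY$, or that $\cX_{<x}$ is
contractible for every such $x$. Then the inclusion $\cY\subseteq\cX$ is
a homotopy equivalence.
\end{lemma}

\begin{proof}
By duality we may take the first hypothesis. Let $x$ be minimal in
$\cX\setminus\cY$. Its link, the join of $|\cX_{<x}|$ and $|\cX_{>x}|$,
is contractible, and $|\cX|$ arises from $|\cX\setminus\{x\}|$ by
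attaching a cone on this link. So $\cX\setminus\{x\}\subseteq\cX$ is a
homotopy equivalence. Deleting $x$ does not alter $\cX_{>y}$ for any
other $y\in\cX\setminus\cY$, so induction applies.
\end{proof}

\begin{lemma}\label{groups}
\mbox{}
\begin{enumerate}
\item A subgroup $P\in\cS$ is centric if and only if it contains every
$p$-element of $C_G(P)$. In particular $\cCe$ is closed under
$p$-overgroups, and contains every maximal abelian $p$-subgroup of $G$.
\item We have $S\in\calD\subseteq\cBCe\subseteq\cB\subseteq\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $Z(P)$ is normal in $C_G(P)$. In (2), clearly
$S\in\calD$. If $P\in\calD$, then $O_p(N_G(P))$ lies in $PC_G(P)$, where
$P$ has index prime to $p$; so $P$ is radical. If $P$ is radical, let
$Q$ be the intersection of the Sylow $p$-subgroups containing it. Then
$N_Q(P)$ is a normal $p$-subgroup of $N_G(P)$, so $N_Q(P)=P$. As
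normalizers grow in $p$-groups, $Q=P$.
\end{proof}

The last lemma will distinguish all the ordinary homotopy types at once.

\begin{lemma}\label{count}
Let $G=W\rtimes S$ with $W$ an abelian $p'$-group, and let $\cC$ be a
collection of $p$-subgroups such that $\cC_{\leq S}$ has a largest
element. Then $|\cC|$ has $|W:W_\cC|$ components, where
$W_\cC=\langle\, C_W(P)\mid P\in\cC_{\leq S}\,\rangle$.
\end{lemma}

\begin{proof}
By Sylow's theorem, $|\cC|$ is the union of the connected subcomplexes
$|\cC_{\leq S^w}|$ for $w\in W$. If $x$ and $x^w$ both lie in $S$, then
$x^{-1}x^w\in S\cap W=1$; hence $S\cap S^w=C_S(w)$. So the subcomplexes
indexed by $v$ and $w$ meet exactly when $wv^{-1}$ centralizes a member
of $\cC_{\leq S}$. They therefore lie in the same component exactly when
$wv^{-1}\in W_\cC$.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the solid lines. By \ref{fixed}, it suffices to compare
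the posets in $(\dagger)$ for each $H\leq G$.

Let $(\cC,\cU)$ be one of $(\cBCe,\cCe)$, $(\cB,\cS)$, $(\cI,\cS)$, and
let $\cX$ be $\cU_{\geq H}$ or $\cU^H$. Any $P\in\cX\setminus\cC$ is
non-radical, so $R=O_p(N_G(P))>P$. For $Q\in\cX_{>P}$ consider
$$ Q\ \geq\ N_Q(P)\ \leq\ N_Q(P)R\ \geq\ R. $$
Each term is a $p$-group properly containing $P$, and is normalized by
$H$ if $P$ and $Q$ are. So this zig-zag contracts $\cX_{>P}$, and
$\cX\cap\cC\subseteq\cX$ is a homotopy equivalence by
Lemma~\ref{delete}. Using two-out-of-three for
$\cB\subseteq\cI\subseteq\cS$, we get all solid lines to the left of
column $\cS$.

Next let $\cX$ be $\cS^H$ or $\cS_{\leq C_G(H)}$, and let
$P\in\cX\setminus\cA$. The Frattini subgroup $\Phi(P)$ is nontrivial and
characteristic in $P$, and $Q\Phi(P)<P$ whenever $Q<P$. So
$Q\leq Q\Phi(P)\geq\Phi(P)$ contracts $\cX_{<P}$, and
Lemma~\ref{delete} gives the two solid lines from $\cS$ to $\cA$.

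For $P\in\cA$ put $f(P)=\Omega_1O_pZ(C_G(P))$. As $P$ is abelian,
$Z(C_G(P))=C_G(C_G(P))$, so $f$ is a $G$-equivariant poset map. From
$P\leq f(P)\leq Z(C_G(P))$ we get $C_G(f(P))=C_G(P)$. Hence $f$ takes
values in $\cZ$, and preserves each of $\cA_{\geq H}$, $\cA^H$, and
$\cA_{\leq C_G(H)}$. Now \ref{order} gives the three solid lines from
$\cA$ to $\cZ$.

\medskip

For the dashed lines, let $H\leq S$ and apply \ref{order} to $\cC^H$.
If $\cC$ is $\cS$ or $\cCe$, the map $Q\mapsto QH$ takes $\cC^H$ into
$\cC_{\geq H}$. If $\cC$ is $\cS$ or $\cE$, the map $Q\mapsto C_Q(H)$
takes $\cC^H$ into $\cC_{\leq C_G(H)}$, because a $p$-group acting on a
nontrivial $p$-group has nontrivial fixed points. This gives the dashed
lines in columns $\cCe$, $\cS$, and $\cE$, and the solid lines carry
them to the other columns where they appear. Finally, all vertical maps
are homotopy equivalences, by $(\dagger)$ with $H=1$. Together with the
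middle row, this gives all the dotted lines.

\medskip

We now prove the converse, one type of line at a time.

\smallskip

\emph{No further dotted lines:}
The table has four connected components, containing $\rn\calD$,
$\rn\cCe$, $\rn\cE$, and $\rn\cS$. Let $S=\Z/p^2\wr\Z/p=A\rtimes Y$,
with base $A=(\Z/p^2)^p$ and $Y=\Z/p$. Its center is the diagonal
$\Z/p^2$ in $A$; let $Z<Z(S)$ be the subgroup of order $p$. Take any
prime $q\neq p$, let $W=\F_q[S]$ be the regular module, and set
$$ G=W\rtimes S. $$
The sum of the elements of a subgroup $P\leq S$ is a vector of $W$ whose
stabilizer in $S$ is $P$. Hence, for $P,Q\leq S$,
\begin{equation*}
C_W(P)\leq C_W(Q)\quad\Longleftrightarrow\quad Q\leq P. \tag{$*$}
\end{equation*}
We need the following facts about the four collections.
\begin{itemize}
\item $\calD_{\leq S}=\{S\}$. For if $P\in\calD_{\leq S}$, then
$N_G(P)/C_G(P)$ is a $p$-group, since $N_W(P)=C_W(P)$. So
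$N_G(P)=PC_G(P)$, in which $P$ has index prime to $p$. Thus $N_S(P)=P$,
and $P=S$.
\item $\cCe_{\leq S}$ contains $A$ and $S$, and all its members contain
$Z(S)$, by Lemma~\ref{groups}(1).
\item $\cE_{\leq S}=\{Z\}$. For the projection $G\to S$ is injective on
$p$-subgroups and maps every conjugate of $Z$ onto $Z$. So no
$p$-subgroup contains two conjugates of $Z$, and $\cE$ is just the
conjugacy class of $Z$.
\item $\cS_{\leq S}$ contains $Y$, $Z$, and $S$.
\end{itemize}
By $(*)$, these facts give
$$ W_\calD=C_W(S)<C_W(A)\leq W_\cCe\leq C_W(Z(S))<C_W(Z)=W_\cE<W_\cS, $$
the last inclusion being strict because $C_W(Y)\not\leq C_W(Z)$. By
Lemma~\ref{count}, the four spaces have four different numbers of
components.

\smallskip

\emph{No further dashed lines:}
Let $V$ and $M$ be the additive and multiplicative groups of the field
with $p^{p^2}$ elements. The Frobenius automorphism $\varphi$ has order
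$p^2$ and acts on both. Put $\tau=\varphi^p$, and let $a\in M$ act on
$V$ as multiplication by $\tau(a)/a$. Since $\varphi$ commutes with
$\tau$, we may form
$$ G=V\rtimes(M\rtimes\langle\varphi\rangle),\qquad
   S=V\langle\varphi\rangle,\qquad T=\langle\tau\rangle,\qquad
   W=C_M(\tau)=\F_{p^p}^\times. $$
An element $a\varphi^i$ acts on $V$ by
$x\mapsto(\tau(a)/a)\,\varphi^i(x)$. Evaluating at $x=1$, we see that
this is the identity only when $a\in W$ and $\varphi^i=1$. Thus
$$ C_G(V)=V\times W. $$
In particular $Z(S)\leq V$, so $\cE$ consists of the nontrivial
subgroups of the normal closure $V_0\leq V$ of $Z(S)$. Also $V$ is
normal in $G$, so it lies in every member of $\cI$, and hence of $\cB$,
$\cBCe$, and $\calD$.

Every node is joined by dashed and solid lines to one of the twelve
below. The columns are the four components already distinguished, so we
need only separate nodes in the same column. The rows sort them by fixed
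points.
$$\begin{array}{l|c|c|c|c}
\text{$S$ has a fixed point}
  & \rs\calD,\ \rn\calD & \rn\cCe & \rn\cS & \rn\cE \\ \hline
\text{$T$ has one, but $S$ has none}
  & & \rc\cCe & \rs\cA & \\ \hline
\text{$T$ has none}
  & \rc\calD & \rc\cBCe & \rc\cB,\ \rc\cI & \rs\cE
\end{array}$$
We check this with $(\dagger)$. The first row is witnessed by
$S\in\calD$ and $V_0\in\cE$. The third row holds because $T$ neither
centralizes $V$ nor lies in $V_0$. For the second row,
$T\in\cA_{\geq T}$, and a maximal abelian $p$-subgroup containing $T$
belongs to $\cCe_{\leq C_G(T)}$. But $S$ is non-abelian, so it lies in
no member of $\cA$ and, by Lemma~\ref{groups}(1), centralizes no member
of $\cCe$. Only two pairs remain.

To separate $\rs\calD$ from $\rn\calD$, we show that $V\in\calD$ and
$VT\notin\calD$. If $a\in M$ satisfies $\tau(a)=\lambda a$ with
$\lambda\in W$, then $a=\tau^p(a)=\lambda^pa$, so $\lambda=1$ and
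$a\in W$. Thus $C_{M/W}(\tau)=1$, and the normalizer of $T$ in
$$ \overline G=G/C_G(V)=(M/W)\rtimes\langle\varphi\rangle $$
is the proper subgroup $\langle\varphi\rangle$. A nontrivial normal
$p$-subgroup of $\overline G$ would lie in $\langle\varphi\rangle$ and
have $T$ as a characteristic subgroup. So $O_p(\overline G)=1$, and
$V\in\calD$. The same normalizer calculation gives $N_G(VT)=WS$. In this
group $VT\,C_G(VT)=VWT$ has index $p$, so $VT\notin\calD$.

It follows that $\calD^T$ has least element $V$, and is connected. On
the other hand, the members of $\calD_{\geq T}$ properly contain $VT$,
which has index $p$ in $S$. So $\calD_{\geq T}$ is the discrete poset of
Sylow $p$-subgroups containing $T$. It contains $S$ and $S^w$ for
$w\in W\setminus\F_p^\times$, and these differ because
$1\neq\varphi^{-1}\varphi^w\in M$. Hence $\calD_{\geq T}$ is
disconnected, as required.

To separate $\rc\cB$ from $\rc\cI$, we use the group $\GL_3(\F_p)$
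instead. Its upper unitriangular group $U$ is a Sylow $p$-subgroup, and
the only nontrivial $p$-subgroup that $U$ centralizes is
$Z(U)=1+\F_p\,e_{13}$. This belongs to $\cI$, being the intersection of
the conjugates of $U$ by the permutation matrices $(12)$ and $(23)$. It
does not belong to $\cB$: its normalizer preserves the image and the
kernel of $e_{13}$, so is upper triangular and contains $U$ as a normal
subgroup. Thus $U$ has a fixed point in $\rc\cI$ but not in $\rc\cB$.

\smallskip

\emph{No further solid lines:}
By the above, and up to solid lines, it remains to separate the nodes
within each of the sets
$$ \{\rs\cCe,\ \rn\cCe\},\qquad \{\rs\cS,\ \rn\cS,\ \rc\cS\},\qquad
   \{\rn\cE,\ \rc\cE\}. $$
Return to $G=V\rtimes(M\rtimes\langle\varphi\rangle)$. It fixes the
vertex $V$ of $\rn\cCe$ and $\rn\cS$, and the vertex $V_0$ of $\rn\cE$.
It fixes no point of any $\rs\cC$, as it is not a $p$-group. Nor does it
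fix a point of any $\rc\cC$, since a central $p$-subgroup lies in $V$,
where the elements of $M\setminus W$ act by scalars other than $1$.
Lastly $W$ is a nontrivial $p'$-group centralizing $V$, so it has a
fixed point in $\rc\cS$ but none in $\rs\cS$.
\end{proof}

\begin{rem}\label{history}
In the first half of the proof, only the arrangement differs from
earlier work. The equivalences of $\cS$ with $\cA$ and $\cB$ are due to
Quillen \cite{Qui78} and Bouc \cite{Bou84}, and in equivariant form to
Th\'evenaz and Webb \cite{TW91}. The one for $\cZ$ is in
\cite[\S6.6]{Ben98}, and \cite{GS06} attributes the one for $\cI$ to
Alperin. Lemma~\ref{delete} is the classical deletion argument going
back to Bouc; \cite[Lemma~2.5]{GS06} is an equivariant version. Formula
$(\dagger)$ and all five homotopies that we use appear in \cite{GS06},
which builds on \cite{Dwy98} and already argues on fixed posets for the
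three retractions. Related arguments for other collections are given in
\cite{MO06} and \cite[App.~A]{Gro23}.
\end{rem}

\begin{rem}\label{examples}
The new ingredients are the two solvable groups, which we have not seen
used for this purpose. The example $\GL_3(\F_p)$ is that of \cite{GS06},
where it is stated for $\SL_3(\F_p)$. From there we have also taken the
tests for empty fixed sets, and the idea of disconnecting
$\calD_{\geq H}$ by a $p'$-group that centralizes $H$ but not $S$. What
makes a classification unnecessary here is that $\calD$ has a least
element, and that $VT$ is maximal in $S$. Lemma~\ref{count} is a variant
of the standard description of the components of $|\cS|$ in
\cite[\S5]{Qui78}.
\end{rem}

\end{document}
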